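\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\opt}{\mathrm{OPT}_{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calK}{\mathcal{K}}

\begin{document}
\title{Approximation Algorithms for Hop-Constrained Network Design\\ under Any Number of Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of buying a cheap subgraph in which each of a given set of pairs remains joined by a path of at most $h$ edges after any $k-1$ edges fail. Chekuri and Jain gave bicriteria approximations for a single source, with hop violation $O(k^k\log^3 n)$ and running time $n^{O(k)}$, and for arbitrary pairs when $k=2$. They left the multicommodity problem with $k>2$ open.

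We resolve it for all $k$. Our algorithm runs in polynomial time even when $k$ is part of the input, and it loses a factor $k\cdot\mathrm{polylog}(n)$ in both cost and hops. It rests on a rounding theorem: every fractional network can be rounded, at $k\cdot\mathrm{polylog}(n)$ times its cost, to a subgraph that preserves all distances under all sets of fewer than $k$ failures within a factor $O(\log^3 n)$, independent of $k$. The theorem also handles arbitrary lists of failure scenarios, set connectivity, and a buy-at-bulk objective.

The factor $k$ in the cost matches the integrality gap. Under a standard complexity assumption, no efficient algorithm has a polylogarithmic cost ratio for all $k$, even for one pair and with hop violation $n^{1/2-\eps}$.
\end{abstract}

\section{Introduction}
Network design asks for a cheap subgraph of a graph $G=(V,E)$, with edge costs $c:E\to\mathbb R_{\ge0}$, that meets given connectivity requirements. Two requirements have received particular attention: routes should be short, and they should survive failures. Each is well understood in isolation. Survivable network design has a $2$-approximation \cite{Jain}, and hop-constrained Steiner forest has polylogarithmic bicriteria approximations \cite{HHZ,Filtser,CJ24}. Much less is known when both are imposed, because Menger's theorem fails for paths of bounded length. In this paper we address the combined problem, in the following three forms.

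\mypara{Fault-tolerant hop constraints:} In \emph{Fault-HCND} \cite{GL,CJ24} we are given $r$ pairs $s_i,t_i$ with hop bounds $h_i$ and requirements $k_i$. We want a cheapest $H\subseteq E$ such that
\[
\dist_{H-Q}(s_i,t_i)\le h_i\qquad\text{for all $i\in[r]$ and all $Q\subseteq E$ with $|Q|<k_i$},
\]
where distances count edges. Let $k=\max_i k_i$. An \emph{$(\alpha,\beta)$-approximation} pays at most $\alpha$ times the optimum and meets these constraints with $\beta h_i$ in place of $h_i$.

Chekuri and Jain \cite{CJ24} gave the first approximation algorithms. For a single source they obtain $(O(k^3\log^6n),O(k^k\log^3n))$ in time $n^{O(k)}$. For arbitrary pairs and $k=2$ they obtain $(O(\log^6n\log^2r),O(\log^3n\log r))$, relative to the integral optimum. Their junction argument uses properties special to $2$-connectivity, and they identify the extension to $k>2$ as a remaining challenge.

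\mypara{Nonuniform failures and set connectivity:} A \emph{scenario} is a tuple $(S,T,h,Q)$, where $S,T\subseteq V$ are disjoint and $Q\subseteq E$. It asks for $\dist_{H-Q}(S,T)\le h$. Fault-HCND describes exponentially many scenarios implicitly. In \emph{Bulk-HCND}, the hop-constrained form of bulk-robust network design \cite{ASZ}, the input is an arbitrary list of $r$ scenarios, each with $|Q|<k$. Unless we say otherwise, $S$ and $T$ are single vertices. The \emph{set versions} of the two problems drop this restriction.

\mypara{Buy-at-bulk with rerouting:} The hop bounds can also be moved into the objective. Given demands $\delta_i>0$, we then minimize
\begin{equation}\label{eq:bab}
c(H)+\sum_{i\in[r]}\delta_i\max_{|Q|<k_i}\dist_{H-Q}(s_i,t_i).
\end{equation}
For $k=1$ this is the two-cost formulation of nonuniform buy-at-bulk \cite{CHKS} with unit lengths.

\subsection{Overview of Results}
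We write $\opt$ for the value of the LP relaxation of \cite{CJ24}, recalled in Section~\ref{sec:prelim}. Our first result resolves the multicommodity problem for every $k$.

\begin{theorem}\label{thm:main}
Multicommodity Fault-HCND has a randomized $(O(k\log^9n),O(k\log^3n))$-approximation with respect to $\opt$. Its expected running time is polynomial even when $k$ is part of the input.
\end{theorem}

Even for a single source, no earlier algorithm had a hop factor or a running time polynomial in $k$. When the scenarios can be enumerated, the hop factor does not depend on $k$ at all.

\begin{theorem}\label{thm:list}
There is a randomized $(O(k\log^9n),O(\log^3n))$-approximation with respect to $\opt$ for Bulk-HCND in expected polynomial time, and for multicommodity Fault-HCND in expected time $n^{O(k)}$.
\end{theorem}

Both results come from one rounding theorem. A vector $x\in[0,1]^E$ \emph{serves} the scenario $(S,T,h,Q)$ if, viewed as capacities, it supports a unit flow from $S$ to $T$ on paths of at most $h$ edges in $G-Q$. Let $c(x)=\sum_e c(e)x_e$.

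\begin{theorem}\label{thm:round}
There are $\beta=O(\log^3n)$ and a randomized polynomial-time algorithm that, given $G$, $c$, $x$ and $k$, returns $H\subseteq E$ of expected cost $O(k\log^9n)\,c(x)$ with the following property. For every scenario $(\{s\},\{t\},h,Q)$ with $|Q|<k$ that $x$ serves,
\[
\Pr[\dist_{H-Q}(s,t)>\beta h]\le n^{-2k-3}.
\]
In particular, with high probability $H$ is good for all such scenarios simultaneously.
\end{theorem}

Theorems~\ref{thm:main}--\ref{thm:round} also hold for the set versions, with $\log^{15}n$ in place of $\log^9n$. In that case the last sentence of Theorem~\ref{thm:round} applies to any $n$ given set pairs.

\begin{corollary}\label{cor:bab}
The objective \eqref{eq:bab} has a randomized $O(k\log^9n)$-approximation in expected polynomial time, for arbitrary demands.
\end{corollary}

Without hop constraints, the cost ratio need not grow with $k$ \cite{Jain}. With them it must.

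\begin{theorem}\label{thm:hard}
The following hold for Fault-HCND with a single pair.
\begin{enumerate}
\item The integrality gap is at least $k/2$, whatever hop violation is allowed.
\item For every fixed $\eps\in(0,1/2)$, there is no randomized polynomial-time $(2^{\log^{1-\eps}n},n^{1/2-\eps})$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}(n)})$.
\end{enumerate}
\end{theorem}

We note three limitations. Our power of $\log n$ in the cost is larger than that of \cite{CJ24} in the cases covered there. We treat only edge failures. Finally, we do not know whether the factor $k$ in the hop bound of Theorem~\ref{thm:main} is necessary. Removing it amounts to approximating shortest path interdiction within a polylogarithmic factor (Remark~\ref{rem:oracle}).

\subsection{Overview of Techniques}
Like \cite{CJ24}, we use an idea of Chen, Laekhanukit, Liao and Zhang \cite{CLLZ}. If all capacities are capped at $1/(k\,\mathrm{polylog}\,n)$, then one run of an oblivious rounding procedure is likely to avoid any fixed set of $k$ failures. Such a run joins any two given sets between which the capped capacities carry enough short flow.

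Two difficulties remain. First, an LP flow path may alternate many times between bought edges and capped edges. Paying $h$ for each alternation would be far too much. Second, the sets that we need to join depend on the subgraph being sampled, and there are exponentially many candidates. The single-source algorithm of \cite{CJ24} avoids these difficulties because its partial solution has small diameter. That fails for multiple pairs, and it also multiplies the hop bound in each of $k$ augmentation rounds.

We do not use augmentation. We first buy a \emph{backbone}, without regard to failures. Given any LP flow, we can mark \emph{anchors} on each flow path so that little flow passes through any vertex unmarked. Moreover, the backbone approximately preserves the distance along the path between any two of its anchors.

For a failure set $Q$, we then group the anchors by their nearest reference point, which is an endpoint of a failed edge or the source, and by the scale of their distance to it. This gives only $O(k\log n)$ \emph{pieces}, so we can afford a union bound over all unions of pieces. A piece may have large diameter, but then it is far from $Q$, and a flow path that meets it can be followed in the backbone for a correspondingly long time. This pays for the diameter. An averaging argument over the level sets of the distance from the source then bounds the whole route at once, with no factor of $k$.

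Finally, the LP has exponentially many scenarios. We avoid solving it by using the rounding as a separation oracle, as in \cite{CFLP}. The rounded subgraph is tested with one minimum cut computation for each pair.

\subsection{Related Work}
Fault-HCND was introduced by Gouveia and Leitner \cite{GL} and studied through integer programming \cite{GL,AJL}. Without failures, hop-constrained tree embeddings \cite{HHZ,Filtser} and oblivious routing \cite{GHZ} led to bicriteria approximations for multicommodity problems. Some hop violation is needed: hop factor below $3$ precludes polylogarithmic cost already for length-constrained Steiner forest \cite{HHJK}. Without hop constraints, ratios polynomial in $k$ and $\log n$ are known for survivable set connectivity \cite{CLLZ} and bulk-robust network design \cite{CJ23}.

A different notion of fault tolerance asks for disjoint short paths. For two disjoint paths see \cite{ACSZ,CJ26}. That requirement is strictly stronger, and its optimum is not a lower bound for Fault-HCND.

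Several of our ingredients have precedents. The backbone combines nets at geometric cost scales \cite{BC}, metrics that mix cost and length \cite{HHZ}, and sparse spanners \cite{ADDJS}. Gholami and Hajiaghayi \cite{GH} recently used these ingredients for buy-at-bulk without failures. Working at a resolution proportional to the distance from the failures is familiar from forbidden-set distance labels \cite{ACGP}. Our feasibility test rests on a diameter argument in the style of Chung and Garey \cite{CG}, which is also used in \cite{CJ24}. The hardness proof combines a construction for capacitated network design in the manner of \cite{CKLN} with a bypass gadget like the example in \cite[Figure~1]{CJ24}.

\mypara{Organization:} Section~\ref{sec:prelim} gives the relaxation and the tools that we cite. Section~\ref{sec:round} proves Theorem~\ref{thm:round}. Section~\ref{sec:alg} derives the approximation algorithms, and Section~\ref{sec:hard} proves the lower bounds.

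\section{Preliminaries}\label{sec:prelim}
Graphs are simple and undirected, and instances are assumed feasible. By adding isolated vertices we assume that $n=|V|$ is at least $r$ and exceeds a large constant. We may also assume $h\le n$ and $k\le n^2$. Polynomially bounded positive integer edge lengths can be handled by subdividing edges. Let
\[
L=\lceil\log_2n\rceil+1,\qquad \Lambda=\{1,2,4,\dots,2^{L-1}\}.
\]
For a path $P$, let $\hop(P)$ be its number of edges and $P[u,v]$ its subpath from $u$ to $v$.

\subsection{Linear Programming Relaxation}
A \emph{flow} assigns nonnegative weights to simple paths, and its \emph{value} is the total weight. It is a \emph{$\lambda$-hop} flow if all its paths have at most $\lambda$ edges. It is \emph{supported} by $x$ if the paths through each edge $e$ have total weight at most $x_e$. The relaxation of \cite{CJ24}, projected to the edge variables, is
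\[
\min\ c(x)\quad\text{subject to}\quad x\in[0,1]^E\ \text{ and $x$ serves every scenario of the instance.}
\]

\begin{remark}\label{rem:sep}
By duality, $x$ serves $(S,T,h,Q)$ if and only if $\sum_e y_ex_e\ge1$ for every $y\ge0$ that gives weight at least $1$ to each $S$--$T$ path of at most $h$ edges in $G-Q$. Hop-bounded shortest paths can be found in polynomial time. So for one given scenario we can test this condition in polynomial time and, if it fails, find a violated inequality of polynomial encoding length.
\end{remark}

\subsection{Hop-Constrained Embeddings and Oblivious Rounding}
We use two published results, in the form in which they are collected in \cite[Section~2]{CJ24}.

\begin{lemma}[\cite{GHZ}]\label{lem:ghz}
Let the complete graph on $V$ have positive capacities $z$ with polynomially bounded ratios, and let $1/\mathrm{poly}(n)\le\eps<1/3$. In polynomial time one can sample a tree $\Gamma$ of height $O(\log n)$ with $V(\Gamma)\subseteq V$, together with a path between the ends of each tree edge, such that the following hold. Here $M_{uv}$ is the concatenation of these paths along the tree path from $u$ to $v$.
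\begin{enumerate}
\item $\Pr[v\in V(\Gamma)]\ge1-\eps$ for every $v\in V$.
\item $\hop(M_{uv})=O(\log^3n/\eps)$ for all $u,v\in V(\Gamma)$.
\item For each edge $e$, the expectation of $\sum_{u,v\in V(\Gamma)}z_{uv}\cdot(\text{number of uses of $e$ by $M_{uv}$})$ is $O(\log n\cdot\log\frac{\log n}{\eps})\,z_e$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{CGL,CLLZ}]\label{lem:cgl}
Given a tree with at most $n$ nodes, height $d$ and edge capacities $y\le1$, and a value $f\in(0,1]$, one can sample in polynomial time an edge set containing each edge $e$ with probability $O(d\log^2n/f)\,y_e$. If $y$ supports a flow of value $f$ between disjoint sets $A$ and $B$, then the sample connects $A$ to $B$ with probability at least an absolute constant $\phi_0>0$.
\end{lemma}

The next lemma is the set connectivity rounding of \cite[Section~4]{CJ24}. We include its derivation.

\begin{lemma}\label{lem:sample}
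There are $\sigma=O(\log^5n)$, $\beta_1=O(\log^3n)$, a constant $\phi>0$, and a polynomial-time procedure $\textsc{Sample}(z,\lambda)$, for $z\in[0,1]^E$ and $\lambda\in\Lambda$, whose output $R\subseteq E$ satisfies:
\begin{enumerate}
\item $\Pr[e\in R]\le\sigma z_e$ for every edge $e$.
\item If $z$ supports a unit $\lambda$-hop flow between disjoint sets $A,B$, then $\Pr[\dist_R(A,B)\le\beta_1\lambda]\ge\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $z=0$ on non-edges, and call a pair $e$ \emph{tiny} if $z_e<n^{-5}$. Apply Lemma~\ref{lem:ghz} with $z'=\max\{z,n^{-5}\}$ and $\eps=1/(4(\lambda+1))$. Give each tree edge the total $z'$-capacity between the two sides of its cut in $V(\Gamma)$, truncated at $1$. Apply Lemma~\ref{lem:cgl} with $f=1/2$, and let $R'$ be the union of the paths of the chosen tree edges. By property~3 of Lemma~\ref{lem:ghz}, $\Pr[e\in R']\le\sigma z'_e$ with $\sigma=O(\log^5n)$. Obtain $R$ by deleting the tiny pairs from $R'$. This gives the first assertion, and $\Pr[R\ne R']\le\sigma n^{-3}$.

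A $\lambda$-hop path has a vertex outside $V(\Gamma)$ with probability at most $1/4$. So with probability at least $1/2$, half of the given flow lies within $V(\Gamma)$. Rerouting each of its edges along the tree shows that the tree supports a flow of value $1/2$ from $A$ to $B$. Hence with probability at least $\phi_0/2$, the set $R'$ contains some $M_{uv}$ with $u\in A$ and $v\in B$. Take $\phi=\phi_0/4$.
\end{proof}

\section{Rounding that Preserves Distances under Failures}\label{sec:round}
In this section we prove Theorem~\ref{thm:round} and its set version.

\subsection{Algorithm}
Set
\[
\theta=\frac{\phi}{8k\sigma L(L+1)},\qquad\text{so that}\qquad 1/\theta=O(k\log^7n).
\]
Let $\kappa=2k$ for pairs and $\kappa=2k+1/\theta$ for the set version.

We call a vertex $v$ \emph{$(\lambda,\gamma)$-rich} if $x$ supports a $\lambda$-hop flow of value at least $\theta$ whose paths all contain $v$ and all cost at least $\gamma$. The backbone joins nearby rich vertices.

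\begin{lemma}\label{lem:backbone}
In polynomial time one can find $H_0\subseteq E$, containing every edge with $x_e\ge\theta$, such that $c(H_0)=O(L^2/\theta)\,c(x)$ and the following holds with $b_0=O(L^2)$. If $u$ and $v$ are $(\lambda,\gamma)$-rich and are joined in $G$ by a path with at most $\lambda$ edges and cost at most $\gamma$, then $\dist_{H_0}(u,v)\le b_0\lambda$.
\end{lemma}

\begin{algorithm}[h]
\caption{Fault-tolerant rounding of $x$}\label{algo:round}
\begin{algorithmic}
\State $H\gets$ the backbone $H_0$ of Lemma~\ref{lem:backbone}
\State $\tilde x_e\gets 2L\cdot\min\{x_e,\,2(L+1)\theta\}$ for each $e\in E$
\State $\tau\gets$ a sufficiently large constant multiple of $\kappa L$
\For{$\lambda\in\Lambda$ and $j=1,\dots,\tau$}
\State $H\gets H\cup\textsc{Sample}(\tilde x,\lambda)$, with fresh randomness
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

The choice of $\theta$ gives
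\begin{equation}\label{eq:cap}
\tilde x_e\le\frac{\phi}{2k\sigma}\le1\qquad\text{for all }e\in E.
\end{equation}

\subsection{Overview of Analysis}
We first construct the backbone. We then fix a scenario and define a family $\calK$ of $O(\kappa L)$ vertex sets that does not depend on the samples. We split each flow path into \emph{links}, which the backbone realizes despite the failures, and \emph{gaps}, which run between members of $\calK$ and put little load on any edge. Finally, we show that if the samples join all suitable unions of members of $\calK$, then $H-Q$ contains a short path.

\subsection{Building the Backbone}
\begin{proof}[Proof of Lemma~\ref{lem:backbone}]
Richness is monotone in $\lambda$, and simple paths have fewer than $n$ edges. So, losing a factor $2$ in $b_0$, it suffices to treat $\lambda\in\Lambda$. Let $C=c(x)$. If a $(\lambda,\gamma)$-rich vertex exists, then $\theta\gamma\le C$. Put
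\[
\Delta_j=\frac{2^jC}{\theta n^2}\qquad(0\le j\le J=\lceil2\log_2n\rceil),
\]
so that $\gamma\le\Delta_J$. Buy every edge with $x_e\ge\theta$ or $c(e)\le4\Delta_0$. This costs $O(C/\theta)$, and it settles the case $\gamma\le\Delta_0$. If $C=0$ we are done.

Fix $\lambda\in\Lambda$. Let $d_j$ be the shortest path distance in $G$ under the edge weights $c(e)/\Delta_j+1/\lambda$. Note that $d_j\le d_{j-1}$. Define
\[
\vol_j(v)=\sum_{e}x_e\min\{c(e),\Delta_j\},
\]
where the sum is over edges with an endpoint within $d_j$-distance $2$ of $v$. Let $U_j$ be the set of $v$ with $\vol_i(v)\ge\theta\Delta_i/2$ for all $i\le j$. Let $N_j$ be a maximal subset of $U_j$ with pairwise $d_j$-distances greater than $4$, and let $N_{-1}=\emptyset$. The balls of radius $2$ around the points of $N_j$ are vertex-disjoint, so each edge contributes to at most two of their volumes. Hence $|N_j|\le4C/(\theta\Delta_j)$.

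Form an auxiliary graph on $N_{j-1}\cup N_j$ in which two points are adjacent when their $d_j$-distance is at most $10$. Compute a spanner of it with $O(|N_{j-1}|+|N_j|)$ edges and stretch $O(L)$ \cite{ADDJS}. For each spanner edge, buy a $d_j$-shortest path between its ends. Such a path costs at most $10\Delta_j$ and has at most $10\lambda$ edges. Thus each pair $(\lambda,j)$ costs $O(C/\theta)$, which gives the claimed total. Any two points adjacent in an auxiliary graph are now within $O(L\lambda)$ hops in $H_0$.

Let $u,v$ be as in the lemma, with $\Delta_j/2<\gamma\le\Delta_j$ and $j\ge1$. We claim that $u,v\in U_j$. Fix $i\le j$ and a path $P$ of the flow witnessing that $u$ is rich. Move along $P$ from $u$ in both directions, and take each edge for which the portion already traversed in that direction costs at most $\Delta_i$. Each edge taken has an endpoint within $d_i$-distance $2$ of $u$. Either all of $P$ is taken, or the edges taken cost more than $\Delta_i$. So their truncated costs sum to at least $\min\{\gamma,\Delta_i\}\ge\Delta_i/2$. Summing over the flow gives $\vol_i(u)\ge\theta\Delta_i/2$. The same holds for $v$.

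For $i\le j$ choose $p_i(u),p_i(v)\in N_i$ within $d_i$-distance $4$ of $u$ and $v$ respectively. A $d_0$-shortest path from $u$ to $p_0(u)$ has at most $4\lambda$ edges, each of cost at most $4\Delta_0$, so it lies in $H_0$. For $1\le i\le j$ we have $d_i(p_{i-1}(u),p_i(u))\le8$. The same statements hold for $v$. Finally, $d_j(u,v)\le2$ gives $d_j(p_j(u),p_j(v))\le10$. Concatenating these $O(L)$ connections gives $\dist_{H_0}(u,v)=O(L^2\lambda)$.
\end{proof}

\subsection{Anchors and Pieces}
For the rest of the analysis, fix a scenario $(S,T,h,Q)$ with $|Q|<k$ that $x$ serves. Fix also a unit $h$-hop flow from $S$ to $T$ in $G-Q$ supported by $x$. We call its paths \emph{flow paths}. Let $b=4b_0\ge1$.

For a flow path $P$, a vertex $v\in P$ and $\lambda\in\Lambda$, consider the subpath of $P$ formed by the vertices at most $\lambda$ steps from $v$. Let $w_\lambda(P,v)$ be its cost. We say that $v$ is \emph{eligible} on $P$ if, for every $\lambda\in\Lambda$, the flow paths $P'\ni v$ with $w_\lambda(P',v)\ge w_\lambda(P,v)$ have total weight at least $\theta$. We say that $v$ is an \emph{anchor of $P$} if it is eligible on $P$ and the flow paths on which it is eligible have total weight at least $\theta$. An \emph{anchor} is an anchor of some flow path.

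\begin{claim}\label{cl:anchor}
\begin{enumerate}
\item For every vertex $v$, the flow paths that contain $v$ but do not have it as an anchor have total weight at most $(L+1)\theta$.
\item If $u$ and $v$ are anchors of $P$, then $\dist_{H_0}(u,v)\le b\cdot\hop(P[u,v])$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $v$ and $\lambda$. Among the paths that fail the eligibility test for $\lambda$, take one with the smallest $w_\lambda(\cdot,v)$. Its test counts all the failing paths, so they have total weight less than $\theta$. There are $L$ values of $\lambda$, and the second condition in the definition excludes weight less than $\theta$ more. This proves the first part.

For the second part, let $d=\hop(P[u,v])\ge1$ and $\gamma=c(P[u,v])$. Choose $\lambda\in\Lambda$ with $d\le\lambda<2d$. Then $w_\lambda(P,u)\ge\gamma$. The subpaths around $u$ of the paths counted in its eligibility test show that $u$ is $(2\lambda,\gamma)$-rich, and likewise for $v$. Lemma~\ref{lem:backbone} gives $\dist_{H_0}(u,v)\le2b_0\lambda\le bd$.
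\end{proof}

\begin{claim}\label{cl:Z}
There is a set $Z$ of at most $\kappa$ vertices that contains all endpoints of edges of $Q$ and satisfies $\dist_{H_0}(u,Z)\le bh$ for every anchor $u$.
\end{claim}
\begin{proof}
Suppose $S=\{s\}$, and let $u\ne s$ be an anchor. The $s$--$u$ prefixes of the flow paths through $u$ form an $h$-hop flow of value at least $\theta$. Let $\gamma$ be the least cost of such a prefix. Then $s$ and $u$ are $(h,\gamma)$-rich and are joined by that prefix, so $\dist_{H_0}(s,u)\le b_0h$. It suffices to add $s$ to the endpoints of $Q$.

In the set version, add instead a maximal set of anchors whose pairwise $H_0$-distances exceed $bh$. By Claim~\ref{cl:anchor}, no flow path has two of them as anchors. Each is an anchor of paths of total weight at least $\theta$, so there are at most $1/\theta$ of them.
\end{proof}

For an anchor $u$, let $D(u)=\dist_{H_0}(u,Z)$ and fix a nearest vertex $z(u)\in Z$. Group the anchors into \emph{pieces} according to $z(u)$ and according to which of the ranges $\{0\},[1,2),[2,4),\dots$ contains $D(u)$. Since $D(u)<n$, there are at most $\kappa L$ pieces. Let $\calK$ consist of the pieces together with the two sets $S$ and $T$. Members of $\calK$ may overlap.

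\begin{claim}\label{cl:piece}
Let $u$ be an anchor. Every path in $H_0$ that starts at $u$ and has at most $D(u)$ edges avoids $Q$. Every $u'$ in the piece of $u$ satisfies $\dist_{H_0-Q}(u,u')\le3D(u)$.
\end{claim}
\begin{proof}
A path that uses an edge of $Q$ reaches $Z$ before traversing that edge, so it has more than $D(u)$ edges. For the second statement, go from $u$ to $u'$ through $z(u)=z(u')$ and use $D(u')\le2D(u)$.
\end{proof}

\subsection{Bounding Distances after Failures}
\begin{lemma}\label{lem:split}
Each flow path $P$ can be split into consecutive subpaths, called \emph{links} and \emph{gaps}, and each end of each gap can be assigned a \emph{home} in $\calK$ containing it and a \emph{radius} $\rho\ge0$, so that:
\begin{enumerate}
\item The ends of a link $I$ are within distance $b\cdot\hop(I)$ in $H_0-Q$.
\item For each end $v$ of a gap, either its home is $S$ or $T$ and $\rho=0$, or every vertex of its home is within distance $\rho$ of $v$ in $H_0-Q$.
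\item The radii assigned on $P$ sum to at most $18bh$.
\item For every edge $e$, the flow paths that contain $e$ in a gap have total weight at most $\min\{x_e,2(L+1)\theta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P$ has no anchor, make it a single gap with homes $S$ and $T$. Otherwise, the part before its first anchor is a gap starting in the home $S$, and the part after its last anchor is a gap ending in the home $T$.

Split the middle part as follows. Start with $a$ equal to the first anchor. Let $v$ be the last anchor of $P$, at or after $a$, with $b\cdot\hop(P[a,v])\le D(a)$, and make $P[a,v]$ a link. If $v$ is the last anchor of $P$, stop. Otherwise let $v'$ be the next anchor, make $P[v,v']$ a gap, and repeat with $a=v'$.

Each gap end that has not been given the home $S$ or $T$ is an anchor $u$. Its home is its piece, and its radius is $3D(u)$. Finally, turn into a link every gap that has no edges or consists of a single edge of $H_0$.

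For a link $P[a,v]$, Claim~\ref{cl:anchor} gives $\dist_{H_0}(a,v)\le b\cdot\hop(P[a,v])\le D(a)$. A shortest path therefore avoids $Q$, by Claim~\ref{cl:piece}. The links created in the last step lie in $H_0-Q$, since $P$ avoids $Q$. This proves property~1. Property~2 follows from Claim~\ref{cl:piece}.

For property~3, consider a step that creates a gap $P[v,v']$, and let $\ell=\hop(P[a,v'])$. The choice of $v$ gives $D(a)<b\ell$. Both $v$ and $v'$ are within distance $b\ell$ of $a$ in $H_0$, so $D(v),D(v')\le2b\ell$. The two radii therefore sum to at most $12b\ell$. The subpaths $P[a,v']$ are edge-disjoint, so these radii total at most $12bh$. The first and last gaps add at most $3bh$ each, by Claim~\ref{cl:Z}.

For property~4, the bound $x_e$ is immediate, so assume $x_e\ge\theta$. Then $e\in H_0$, and any gap containing $e$ has at least two edges. One endpoint of $e$ is interior to that gap and so is not an anchor of the path. Apply the first part of Claim~\ref{cl:anchor} to the two endpoints.
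\end{proof}

We say that $H$ is \emph{good} if the following holds for every $\lambda\in\Lambda$ and all disjoint sets $A,B$ that are unions of members of $\calK$: if $\tilde x$ supports a unit $\lambda$-hop flow from $A$ to $B$, then $\dist_{H-Q}(A,B)\le\beta_1\lambda$.

\begin{lemma}\label{lem:level}
If $H$ is good, then $\dist_{H-Q}(S,T)\le(38b+4\beta_1)h$.
\end{lemma}
\begin{proof}
Let $\Pi=(38b+4\beta_1)h$ and suppose that $\dist_{H-Q}(S,T)>\Pi$. Define
\[
\pi(v)=\min\{\Pi,\dist_{H-Q}(S,v)\}.
\]
Then $\pi=0$ on $S$, $\pi=\Pi$ on $T$, and $|\pi(u)-\pi(v)|\le\dist_{H-Q}(u,v)$ for all $u,v$. By property~2 of Lemma~\ref{lem:split}, the values of $\pi$ on the home of a gap end $v$ differ from $\pi(v)$ by at most its radius.

Consider a gap $I$ from $v$ to $v'$ with radii $\rho$ and $\rho'$. Let $\lambda(I)$ be the least element of $\Lambda$ that is at least $\hop(I)$, so $\lambda(I)<2\hop(I)$. We say that $I$ \emph{clears} the level $\xi$ if
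\[
\pi(v)+\rho\ \le\ \xi\ <\ \pi(v')-\rho'-\beta_1\lambda(I).
\]

Fix a flow path $P$. For each $\xi\in[0,\Pi)$, some link or gap of $P$ starts at a vertex with $\pi\le\xi$ and ends at a vertex with $\pi>\xi$. By property~1, the levels crossed in this way by links have measure at most $bh$. The levels that a gap $I$ crosses but does not clear have measure at most $\rho+\rho'+\beta_1\lambda(I)$. By property~3, the levels in $[0,\Pi)$ cleared by no gap of $P$ therefore have measure at most
\[
bh+18bh+2\beta_1h=\Pi/2.
\]

Averaging over $\xi$, we find one level that is cleared by gaps of flow paths of total weight at least $1/2$. Choose one such gap on each of these paths, and give it the weight of its path. For some $\lambda\in\Lambda$, the chosen gaps with $\lambda(I)=\lambda$ have total weight at least $1/(2L)$.

Let $A$ be the union of the members of $\calK$ on which $\pi\le\xi$ throughout. Let $B$ be the union of those on which $\pi>\xi+\beta_1\lambda$ throughout. These sets are disjoint. By the definition of clearing, each chosen gap with $\lambda(I)=\lambda$ starts in $A$ and ends in $B$. Multiply the weights of these gaps by $2L$. By property~4, the result is a $\lambda$-hop flow from $A$ to $B$, of value at least $1$, supported by $\tilde x$.

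Since $H$ is good, some $u\in A$ and $v\in B$ have $\dist_{H-Q}(u,v)\le\beta_1\lambda$. This contradicts $\pi(v)-\pi(u)>\beta_1\lambda$.
\end{proof}

\subsection{Cost and Correctness Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:round} and its set version]
The family $\calK$ does not depend on the samples. Fix $\lambda,A,B$ such that $\tilde x$ supports a unit $\lambda$-hop flow from $A$ to $B$. By Lemma~\ref{lem:sample} and \eqref{eq:cap}, one sample at scale $\lambda$ meets $Q$ with probability at most $\phi/2$. So with probability at least $\phi/2$ it both avoids $Q$ and joins $A$ to $B$ within $\beta_1\lambda$ hops. There are at most $L\cdot4^{\kappa L+2}$ triples $(\lambda,A,B)$. Hence $H$ fails to be good with probability at most
\[
L\cdot4^{\kappa L+2}\,e^{-\phi\tau/2}\le n^{-2k-3},
\]
by the choice of $\tau$ and because $\kappa\ge2k$. Lemma~\ref{lem:level} gives the hop factor $\beta=38b+4\beta_1=O(\log^3n)$. There are at most $n^{2k-2}$ failure sets and at most $n^3$ choices of $(s,t,h)$, so a union bound gives the simultaneous guarantee.

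The backbone costs $O(L^2/\theta)\,c(x)=O(k\log^9n)\,c(x)$. Since $\tilde x\le2Lx$, the samples have expected cost at most $\tau L\cdot\sigma\cdot2L\,c(x)=O(\kappa\log^8n)\,c(x)$. This is $O(k\log^8n)\,c(x)$ for pairs and $O(k\log^{15}n)\,c(x)$ for sets.
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}
Let $\alpha$ be the cost factor and $\beta$ the hop factor of Theorem~\ref{thm:round}. By Markov's inequality, one run has probability at least $1/3$ of being \emph{successful}: it costs at most $2\alpha\,c(x)$ and meets, with hop factor $\beta$, every scenario of the instance that $x$ serves. The arguments in this section apply to pairs and to sets.

\subsection{Enumerable Scenarios}
\begin{proof}[Proof of Theorem~\ref{thm:list}]
The instance has $r$ scenarios in Bulk-HCND and $n^{O(k)}$ scenarios in Fault-HCND. Solve the LP by the ellipsoid method, applying Remark~\ref{rem:sep} to each scenario. Run Algorithm~\ref{algo:round} on the solution until a run is successful, which can be checked scenario by scenario.
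\end{proof}

\subsection{Polynomial Time for All $k$}
We replace enumeration by the following test.

\begin{lemma}\label{lem:test}
Given $H$, disjoint sets $S,T$ and integers $h',k\ge1$, one can in polynomial time either find $Q$ with $|Q|<k$ and $\dist_{H-Q}(S,T)>h'$, or certify that $\dist_{H-Q}(S,T)\le6kh'$ for all $Q$ with $|Q|<k$.
\end{lemma}
\begin{proof}
Let $B$ be the set of vertices within distance $h'$ of $S$ in $H$. Compute a minimum edge cut between $S$ and $T\cap B$ in $H[B]$. Every path of at most $h'$ edges starting in $S$ lies in $H[B]$. So if the cut has fewer than $k$ edges, we return it as $Q$.

Otherwise, fix any $Q$ with $|Q|<k$ and let $\pi=\dist_{H-Q}(S,\cdot)$. There is an $S$--$T$ path in $H[B]-Q$. Along it, $\pi$ takes every integer value from $0$ to $\dist_{H-Q}(S,T)$. For $v\in B$, consider a shortest path from $S$ to $v$ in $H$, and its portion after the last edge of $Q$. This shows that $v$ is within distance $h'$, in $H-Q$, of $S$ or of an endpoint of $Q$. Thus every finite value of $\pi$ on $B$ is within $h'$ of one of at most $2k-1$ numbers. Hence $\dist_{H-Q}(S,T)<(2k-1)(2h'+1)\le6kh'$.
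\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a budget $C$, run the ellipsoid method \cite{GLS} on the polytope of LP-feasible $x$ with $c(x)\le C$. If a query $x$ violates the budget or the bounds $0\le x\le1$, return that constraint. Otherwise repeat the following steps.
\begin{enumerate}
\item Round $x$ to $H$. If $c(H)>2\alpha\,c(x)$, start again.
\item Apply Lemma~\ref{lem:test} to each demand $i$, with parameters $\lceil\beta h_i\rceil$ and $k_i$. If every demand is certified, output $H$ and halt.
\item Otherwise we have a scenario that $H$ violates by a factor greater than $\beta$. If $x$ does not serve it, return the violated inequality of Remark~\ref{rem:sep}. If $x$ serves it, start again.
\end{enumerate}
A successful run never leads to a restart, so the expected number of repetitions for each query is at most $3$.

All returned inequalities are valid. After polynomially many queries, we have therefore either output some $H$ or shown that $\opt>C$. An output $H$ costs at most $2\alpha C$ and has hop factor $O(k\beta)$.

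If $\opt>0$, then some scenario has no short path of zero cost, so $\opt$ is at least the smallest positive edge cost $c_{\min}$. Try $C=0,c_{\min},2c_{\min},4c_{\min},\dots$ in turn. The first output occurs with $C\le2\opt$.
\end{proof}

\begin{remark}\label{rem:oracle}
\emph{Shortest path interdiction} asks for a set $Q$ with $|Q|<k$ that maximizes $\dist_{H-Q}(s,t)$. Substituting any $\mu$-approximation for it in place of Lemma~\ref{lem:test} gives hop factor $O(\mu\log^3n)$ in Theorem~\ref{thm:main}.

Conversely, give $H$ zero cost and add $k$ disjoint two-edge $s$--$t$ paths of positive cost. For $h\ge2$, an algorithm with hop factor $\mu$ and any finite cost ratio then distinguishes interdiction value at most $h$ from value greater than $\mu h$. Interdiction is hard to approximate within every constant under the Unique Games Conjecture \cite{Lee}, and we know of no polylogarithmic approximation for it.
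\end{remark}

\subsection{Buy-at-Bulk with Rerouting}
\begin{proof}[Proof of Corollary~\ref{cor:bab}]
Use variables $x\in[0,1]^E$ and $\eta\in[1,n]^r$, with objective $c(x)+\sum_i\delta_i\eta_i$. For each $i$ and $|Q|<k_i$, require that $x$ support a unit $s_i$--$t_i$ flow in $G-Q$ whose average number of hops is at most $\eta_i$. This is a relaxation of \eqref{eq:bab}. For a given $(i,Q)$, the requirement can be separated by minimum-cost flow duality.

If the requirement holds for $(i,Q)$, then half of the flow uses at most $2\eta_i$ hops. So $x'=\min\{1,2x\}$ serves $(\{s_i\},\{t_i\},\lceil2\eta_i\rceil,Q)$. Run the procedure in the proof of Theorem~\ref{thm:main}, rounding $x'$ and using the hop bounds $\lceil2\eta_i\rceil$. Start the search for the budget $C$ at $\sum_i\delta_i$. The output has objective value at most $O(\alpha)\,c(x)+O(k\beta)\sum_i\delta_i\eta_i=O(k\log^9n)\,C$.
\end{proof}

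\section{Lower Bounds}\label{sec:hard}
\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 1]
Join $s$ to $t$ by $2k$ disjoint two-edge paths with unit edge costs, and let $h=2$. The vector $x\equiv1/(k+1)$ is feasible and costs less than $4$. A subgraph that keeps $s$ and $t$ connected after any $k-1$ failures contains $k$ of the paths, so it costs at least $2k$.
\end{proof}

For part 2 we reduce from Label Cover. An instance consists of a bipartite graph $(U,W,F)$, alphabets $\Sigma_U,\Sigma_W$, and a map $p_e:\Sigma_U\to\Sigma_W$ for each $e\in F$. A labeling satisfies $e=uw$ if $p_e$ sends the label of $u$ to the label of $w$. Let $N$ be the size of the instance and $\delta=2^{-\log^{1-\eps/2}N}$. By the PCP theorem and parallel repetition \cite{ALMSS,Raz}, the assumption in Theorem~\ref{thm:hard} implies that no randomized polynomial-time algorithm distinguishes satisfiable instances from those in which every labeling satisfies at most $\delta|F|$ edges.

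\mypara{A base multigraph:} Its vertices are $s$, $t$, the vertices $v\in U\cup W$, and a vertex $(v,a)$ for each label $a$ of each $v$. It has a \emph{protected} edge $v$--$(v,a)$ of cost $\deg(v)$ for each such label. For every $e=uw\in F$ it has the following \emph{plain} edges, all of cost zero:
\begin{itemize}
\item two copies of $s$--$u$ and two copies of $w$--$t$;
\item for each $a\in\Sigma_U$, three new edges forming a path $s$--$(w,p_e(a))$--$(u,a)$--$t$.
\end{itemize}
Let $K=|F||\Sigma_U|$, $k=K+2|F|$ and $g=1/(2\sqrt\delta)$.

\begin{claim}\label{cl:base}
If the instance is satisfiable, there are a set $X$ of protected edges of cost $2|F|$ and $k$ paths from $s$ to $t$ that share no plain edge. Each path uses at most three plain edges and at most two protected edges, all in $X$.

If every labeling satisfies at most $\delta|F|$ edges, then for every set $X$ of protected edges of cost at most $g|F|/2$, some $s$--$t$ cut has no edge of $X$ and fewer than $k$ plain edges.
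\end{claim}
\begin{proof}
Let $X$ correspond to a satisfying labeling, and start with the $K$ three-edge paths. For each $e=uw$, whose ends have labels $a$ and $a'=p_e(a)$, replace the path for $(e,a)$ by the three paths
\[
s,u,(u,a),t;\qquad s,(w,a'),w,t;\qquad s,u,(u,a),(w,a'),w,t.
\]
This gives $K+2|F|$ paths as required.

For the second statement, let $X_v$ be the set of labels whose protected edges at $v$ lie in $X$. Call $v$ \emph{small} if $|X_v|\le g$. The other vertices of $U\cup W$ have total degree at most $|F|/2$. On the side of $s$, put:
\begin{itemize}
\item each small $u\in U$, together with the vertices $(u,a)$ for $a\in X_u$;
\item all vertices of the form $w$ or $(w,a')$ with $w\in W$, except each small $w$ and its vertices $(w,a')$ with $a'\in X_w$.
\end{itemize}
Put everything else on the side of $t$. No edge of $X$ is cut.

The path for $(e,a)$, with $e=uw$, is cut three times if $u$ and $w$ are small, $a\in X_u$ and $p_e(a)\in X_w$. Otherwise it is cut once. Let $Y$ count the paths that are cut three times. Labeling each small vertex $v$ with $X_v\ne\emptyset$ uniformly from $X_v$ satisfies at least $Y/g^2$ edges in expectation. So $Y\le g^2\delta|F|=|F|/4$. The copies of $s$--$u$ and $w$--$t$ are cut only at vertices that are not small, and they contribute at most $|F|$. The cut thus has at most $K+2Y+|F|<k$ plain edges.
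\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 2]
We simulate protected edges using the hop constraint. Let $q\ge6$ be an integer. Subdivide each plain edge once. Replace each protected edge by a \emph{lane}, a path of $q$ edges that share its cost equally. Between the ends of each lane edge, add $k$ \emph{bypasses}, which are new zero-cost paths of $q$ edges. The single demand is $(s,t)$, with requirement $k$ and hop bound $h=(k+2)q$.

Suppose the Label Cover instance is satisfiable. Buy all zero-cost edges and the lanes of $X$, at cost $2|F|$. After fewer than $k$ failures, one of the $k$ paths of Claim~\ref{cl:base} has all its subdivided plain edges intact. Follow it, replacing each failed lane edge by an intact bypass. This takes at most $6+2q+(k-1)q\le h$ hops. The same argument shows that $G$ itself is always feasible: with all lanes available, we may choose the label $a$ separately for each edge $e$.

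Suppose instead that every labeling satisfies at most $\delta|F|$ edges. Let $H$ be a solution with hop factor at most $q/(2(k+2))$, so that it provides paths of at most $q^2/2$ hops. Let $X$ be the set of protected edges whose lanes are at least half bought. Then $c(X)\le2c(H)$. Crossing the gadget of any other protected edge in $H$ takes more than $q^2/2$ hops. If $c(H)\le g|F|/4$, take the cut from Claim~\ref{cl:base} and fail one half of each of its plain edges. These fewer than $k$ failures leave no path of at most $q^2/2$ hops, a contradiction. Hence $c(H)>g|F|/4$, and the gap is at least $g/8$.

We have $k\le N^{O(1)}$ and $n\le N^{O(1)}q^2$. Let $q$ be a sufficiently large constant power of $N$, depending on $\eps$. Then $q/(2(k+2))\ge n^{1/2-\eps}$ and $n=N^{O(1)}$. Therefore $g/8>2^{\log^{1-\eps}n}$ for large $N$.
\end{proof}

\end{document}
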